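\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\,\text{--}\,}
\newcommand{\br}[1]{\left\{\begin{array}{@{}l@{}}#1\end{array}\right.}

\title{Subfactors of index exactly 5, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of the classification of subfactor standard invariants of index 5.
It is independent of the classification below index 5 and of Goldman-type theorems.
Both the list of principal graphs and the uniqueness of the examples are read off from the connection near the first branch point.
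\end{abstract}

\section{Introduction}

The purpose of this article is to classify the standard invariants of index 5 directly.
The standard invariant of a finite index subfactor $A\subset B$ records the bimodules generated by ${}_AB_B$ and the maps between them.
Izumi, Morrison, Penneys, Peters and Snyder \cite{IMPPS} proved that at index 5, with two exceptions, it comes from a transitive permutation group of degree five.

\begin{thm}\label{thm:main}
The standard invariant of a ${\rm II}_1$ subfactor of index 5 is Temperley-Lieb (with principal graph $A_\infty$), or the non-extremal perturbation of $A_\infty^{(1)}$, or one of exactly seven others.
The seven belong to the following subgroup subfactors and to the duals of the last two, which are not self-dual.
\[
\begin{array}{lll}
1\subset\Z/5\Z & \cG_5: & 1\e1\e\br{1\\1\\1\\1}\\[4ex]
\Z/2\Z\subset D_{10} & \cG_{10}: & 1\e1\e\br{2\e1^\dagger\e1\\2\e1^\dagger}\\[3ex]
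\Z/4\Z\subset \Z/5\Z\rtimes\operatorname{Aut}(\Z/5\Z) & \cG_{20}: & 1\e1\e4\e\br{1\e1\\1\e1\\1\e1}\\[4ex]
A_4\subset A_5 & \cG_{60}: & 1\e1\e4\e3\e\br{3\\3\\5\e\br{1\\1}},\quad 1\e1\e4\e3\e\br{3\\4\e1\e1\\4\e1\e1}\\[5ex]
S_4\subset S_5 & \cG_{120}: & 1\e1\e4\e3\e\br{5\e2\e5^\dagger\\6\e3\e\br{5^\dagger\\4\e1\e1}},\\[4ex]
&& 1\e1\e4\e3\e\br{3\\8\e\br{2\e2\\3\e\br{3\\4\e1\e1}}}
\end{array}
\]
\end{thm}

In these principal graphs the trivial bimodule is on the left, a brace lists the branches leaving a vertex, and the two entries marked $\dagger$ in a graph are one vertex.
The \emph{label} of a vertex is its dimension at even depth, and its dimension divided by $\sqrt5$ at odd depth.
A single graph stands for a pair of equal graphs, and passing to the dual subfactor exchanges the two graphs of a pair.

The proof in \cite{IMPPS} continues Haagerup's programme \cite{Haa94}.
It starts from the computer enumeration of graph pairs in \cite{MS}, and removes infinite families using the obstructions of \cite{MPPS,IJMS}, the cyclotomicity computations of \cite{PT}, and Schou's work on 4-stars \cite{Sch}.
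Further obstructions, including one from \cite{Pen}, remove the remaining graphs.
Uniqueness comes from Izumi's Goldman-type theorems and a computer calculation, which can now be replaced by \cite{Izu}.
The classification up to index $5\frac14$ in \cite{AMP} also rests on a computer enumeration.

We use none of these results.
At a fixed index the dimensions on the initial arm are known numbers, and the possible ratios of adjacent dimensions have gaps (Lemma \ref{lem:gap}).
The connection determines the total dimension of the vertices lying above two given ones (Lemma \ref{lem:types}).
Except for the graphs above, these two facts lead to a contradiction within a few steps of the branch point.
The argument is local, so it covers infinite depth too.
Besides the basic formalism of bimodules and planar algebras \cite{Jon99}, we quote only Jones' results on the index \cite{Jon83}, Ocneanu's theory of connections \cite{Ocn,EK}, and standard facts on crossed products \cite{PP,KY}.

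Several of the tools are borrowed, and we prove them in the form needed.
The link between the branch matrix and the rotation is from \cite[\S5.2]{IJMS} and \cite{Sny}, and is closely related to \cite{Jon12,Pen}.
Dimension identities from one-by-one blocks of a connection appear in \cite[\S5.2]{AMP}, and solving for a connection one depth at a time is a standard technique (see \cite{MP}).
Other debts are noted where they occur.

Section \ref{sec:unique} sets up the tools and proves uniqueness for the five graph pairs.
Section \ref{sec:enum} shows that there are no others.

\section{Uniqueness of the examples}\label{sec:unique}

\subsection{Connections and the branch matrix}

Until the proof of Theorem \ref{thm:main}, $A\subset B$ is irreducible of index 5 and its standard invariant is not Temperley-Lieb.
Its principal graphs $\Gamma_\pm$ are simply laced, by Lemma \ref{lem:simple} below.
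Put $X={}_AB_B$ and $\delta=\sqrt5$, so that the quantum integers $[1],\dots,[8]$ are $1,\delta,4,3\delta,11,8\delta,29,21\delta$.

A \emph{vertex} is a simple summand of an alternating product of $X$ and $\bar X$, up to isomorphism.
Its \emph{depth} is the length of the shortest such product.
Tensoring with $X$ or $\bar X$ on the right gives the \emph{right edges}, which form $\Gamma_+\sqcup\Gamma_-$.
Tensoring on the left gives the \emph{left edges}, which are the images of the right edges under duality $v\mapsto\bar v$.
Together they form the \emph{four-partite graph}.
A neighbour of smaller depth is a \emph{parent}, one of greater depth is a \emph{child}, and a vertex with only one neighbour is a \emph{leaf}.
These words refer to right edges unless we say ``left''.

A \emph{square} consists of an $A$--$A$, an $A$--$B$, a $B$--$B$ and a $B$--$A$ vertex, joined cyclically by right and left edges.
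The squares with a given diagonal $a,d$ form an array.
Its rows are indexed by the vertices that are right neighbours of $a$ and left neighbours of $d$.
Its columns are indexed by those that are left neighbours of $a$ and right neighbours of $d$.
After choosing an isometric intertwiner for each edge, Ocneanu's connection assigns a complex number $w$ to each square.
We use two facts about it \cite{Ocn}, \cite[Chapters 10 and 11]{EK}.
\begin{itemize}
\item[(C1)] For each diagonal $a,d$, the array $w/\sqrt{\dim a\dim d}$ is a unitary matrix, the \emph{block} $[a,d]$.
In particular it has as many rows as columns, and $|w|^2=\dim a\dim d$ if the block is $1\times1$.
\item[(C2)] A \emph{gauge transformation} assigns a phase to each edge and multiplies $w$ by the four phases around each square.
In finite depth, the rooted four-partite graph and the gauge class of $w$ determine the standard invariant.
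\end{itemize}

Let $f_n$ be the first Jones-Wenzl projection that is not minimal, so $n\ge2$.
The \emph{branch points} of $\Gamma_\pm$ are at depth $n-1$ and have dimension $[n]$.
Their children are $P_1,\dots,P_k$ in $\Gamma_+$ and $\check P_1,\dots,\check P_k$ in $\Gamma_-$.
The numbers $n$ and $k\geq2$ are the same for both graphs, since the box spaces of the two shadings have equal dimensions.

Call a vertex \emph{major} if its depth has the parity of $n$, and \emph{minor} otherwise.
Its \emph{weight} $\mu(v)$ is $\delta\dim v/[n]$ if it is major, and $\dim v/[n]$ if it is minor.
Thus the branch points have weight 1, and for right or left edges the eigenvalue equation reads
\begin{equation}\label{eq:weights}
\sum_{v'\text{ adjacent to }v}\mu(v')=\begin{cases}\mu(v)&\text{if $v$ is major,}\\5\mu(v)&\text{if $v$ is minor.}\end{cases}
\end{equation}
Put $p_i=\mu(P_i)$, $\check p_j=\mu(\check P_j)$, and
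\[
s=\sum_ip_i=\sum_j\check p_j=\frac{\delta[n+1]}{[n]},\qquad \eta=\frac{\delta}{[n]},\qquad\text{so that}\qquad \eta^2=s^2-5s+5.
\]
As $n$ grows, $s$ decreases to $(5+\sqrt5)/2=3.618\ldots$ and $\eta$ decreases to 0.
For $n=2,3,4,6$ the pair $(s,\eta)$ is $(4,1)$, $(\frac{15}4,\frac{\sqrt5}4)$, $(\frac{11}3,\frac13)$, $(\frac{29}8,\frac18)$.

Regard the $P_i$ and $\check P_j$ as projections in the $n$-box spaces, and let $\cF$ be the one-click rotation.
It is unitary, $\cF^n$ is duality, $\cF^{2n}=1$, and $\cF(z)^*=\cF^{-1}(z^*)$.
The \emph{branch matrix} is
\[
u_{ij}=(-1)^{n-1}\,[n]\,\frac{\Tr(\cF(P_i)\check P_j)}{\dim P_i\,\dim\check P_j}.
\]
On edges up to depth $n$, choose as intertwiners the inclusions of the projections.
Consider the square formed by $P_i$, $\check P_j$ and the two branch points.
Its entry in $[P_i,\check P_j]$ is computed by bending one strand of $P_i$ on each side, which contributes two normalising factors $\sqrt{[n]/\dim P_i}$, and compressing to $\check P_j$.
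So this entry is $u_{ij}$, up to a sign and a complex conjugation fixed by the conventions.
Any other square containing a vertex of depth $n$ and none deeper has entry 1 in the block whose diagonal joins depths $n-2$ and $n$.
The shallower squares are those of Temperley-Lieb.
Hence \emph{the dimensions and $u$ determine $w$ on all squares whose vertices have depth at most $n$.}

The orthogonal complement $V_+$ of Temperley-Lieb in the $n$-box space consists of the traceless combinations of the $P_i$, and similarly for $V_-$.
The rotation maps $V_+$ onto $V_-$.
Let $M$ be the matrix of $(-1)^{n-1}\cF|_{V_+}$, extended by zero on $f_n$, in the orthonormal bases $P_i/\sqrt{\dim P_i}$ (rows) and $\check P_j/\sqrt{\dim\check P_j}$ (columns).

\begin{lem}\label{lem:branch}
We have $u_{ij}=\eta/s+M_{ij}\sqrt{5/(p_i\check p_j)}$, and
\begin{equation}\label{eq:sums}
\sum_j\check p_ju_{ij}=\sum_ip_iu_{ij}=\eta,\qquad \sum_j\check p_ju_{ij}\overline{u_{i'j}}=s-5\quad(i\ne i').
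\end{equation}
Moreover:
\begin{enumerate}
\item If $k=2$, then for some phase $\sigma$,
\begin{equation}\label{eq:two}
s\,u_{ij}=\eta+(-1)^{i+j}\sigma\sqrt{\frac{5\,p_{3-i}\,\check p_{3-j}}{p_i\,\check p_j}}.
\end{equation}
If also $n$ is even and the $P_i$ or the $\check P_j$ are self-dual, then $\sigma^n=1$.
\item If $n$ is even, $u_{ij}$ is unchanged when $P_i$ and $\check P_j$ are both replaced by their duals.
\item If $n$ is odd and we label so that $\check P_i=\bar P_i$, then $u$ is symmetric and the nonzero eigenvalues of $M$ are $n$-th roots of unity.
\end{enumerate}
\end{lem}
\begin{proof}
The projection $\check P_j$ kills every Temperley-Lieb diagram but the identity.
By Wenzl's recursion, the coefficient of the identity in $\cF(f_n)$ is $(-1)^{n-1}/[n]$.
Writing $P_i$ as $(p_i/s)f_n$ plus an element of $V_+$ now gives the formula for $u_{ij}$.
The matrix $M$ is a partial isometry, with left and right kernels spanned by $(\sqrt{p_i})_i$ and $(\sqrt{\check p_j})_j$.
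Together with $\eta^2-5=s(s-5)$, this gives \eqref{eq:sums} and \eqref{eq:two}.

In (1), the spaces $V_\pm$ are spanned by self-adjoint unit vectors $S_\pm$ with $(-1)^{n-1}\cF S_+=\sigma S_-$.
Taking adjoints gives $(-1)^{n-1}\cF S_-=\sigma S_+$, so for even $n$ duality acts on both by $\sigma^n$.
Statement (2) holds because $\cF$ commutes with the unitary $\cF^n$.
In (3), $M$ represents $\cF^{1-n}$ on $V_+$, whose $n$-th power is trivial.
Taking adjoints shows that $\bar M$ represents $\cF^{-1-n}=\cF^{n-1}$, so $\bar M=M^*$.
\end{proof}

Suppose that every vertex at depth $n+1$ has only one parent, and hence only one left parent.
Such a vertex has \emph{type} $(i,j)$ if these two parents are $P_i$ and $\check P_j$, in either order.
A vertex at depth $n+2$ then has equally many parents and left parents, since both numbers are its multiplicity in the product of length $n+2$.

\begin{lem}\label{lem:types}
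Suppose that every vertex at depth $n+1$ has only one parent.
\begin{enumerate}
\item In each of $\Gamma_\pm$, the vertices of type $(i,j)$ have total weight
\[
x_{ij}=\tfrac15\,p_i\check p_j\,(1-|u_{ij}|^2).
\]
The row sums of $x$ are $p_i-1$ and its column sums are $\check p_j-1$.
\item Let $R,R'$ be at depth $n+1$.
Suppose that the left parent $Q$ of $R$ is the parent of $R'$, but the parent of $R$ is not the left parent of $R'$.
Then some child of $R$ is a left child of $R'$.
If all such children have only one parent, their total weight is $5\mu(R)\mu(R')/\mu(Q)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $f$ be the branch point of $\Gamma_-$.
If $R\in\Gamma_+$ has type $(i,j)$, then $[R,f]$ is $1\times1$, so its square has $|w|^2=[n]\dim R$.
The formula says that column $f$ of $[P_i,\check P_j]$ is a unit vector.
For $\Gamma_-$, use the row indexed by the other branch point.
The sums follow from \eqref{eq:weights}.

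(2) The block $[R,R']$ has the column $Q$, and no row of depth $n$.
So it has rows $v$, all of depth $n+2$.
If $v$ has only one parent then $[Q,v]$ is $1\times1$.
If this holds for all $v$, the norm of column $Q$ gives $\sum_v\dim Q\dim v=\dim R\dim R'$.
\end{proof}

\subsection{The five graph pairs}

We take $\Gamma_+$ to be the graph listed first in Theorem \ref{thm:main}.

\begin{prop}\label{prop:u}
For each of $\cG_{10},\cG_{20},\cG_{60},\cG_{120}$, the four-partite graph and the branch matrix are unique up to a simultaneous relabelling.
\end{prop}
\begin{proof}
\emph{The pair $\cG_{10}$.}
All possible edges between consecutive depths are present, so the left edges are determined.
The object $P_1\otimes\bar P_1$ is self-dual of dimension 4, and contains each invertible at most once.
So it contains exactly one $P_i$, and the $P_i$ are self-dual.
Hence $\sigma=\pm1$ in \eqref{eq:two}, and exchanging $\check P_1$ and $\check P_2$ changes the sign.

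\emph{The pair $\cG_{20}$.}
Here $n=3$ and all $p_i,\check p_j$ are $\frac54$.
The four-partite graph is determined by the permutation $\pi$ for which $x_{i\pi(i)}=\frac14$, the other $x_{ij}$ being zero.
Label so that $\check P_i=\bar P_i$, and put $N_{ij}=\sqrt5\,u_{ij}=\frac13+4M_{ij}$.
Then $N$ is symmetric with row sums 1, and its trace is $1+4\tau$, where $\tau$ is a sum of two cube roots of unity.
Adding two row sums and subtracting the third gives
\begin{equation}\label{eq:tau}
N_{ii}-N_{jl}=2\tau\qquad\text{whenever }\{i,j,l\}=\{1,2,3\}.
\end{equation}
By Lemma \ref{lem:types}, $|N_{i\pi(i)}|=1$ and the other entries have modulus $\sqrt5$.
So $\pi$ is an involution, and we may assume $\pi(1)=1$.
Then $2|\tau|\le1+\sqrt5$, which forces $|\tau|=1$.

If $\pi$ is trivial then $|1+4\tau|\le3$, so $\tau=-1$ and all $N_{ii}=-1$.
Then \eqref{eq:tau} gives $N_{23}=1$, which has the wrong modulus.
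So $\pi=(2\,3)$, and \eqref{eq:tau} forces $N_{11}=\tau=-N_{23}$.
Since $|N_{13}|=|N_{22}|=|N_{13}+2\tau|$, we have $\Re(N_{13}\bar\tau)=-1$, and likewise $\Re(N_{12}\bar\tau)=-1$.
As $N_{12}+N_{13}=1-\tau$, it follows that $\tau=-1$ and $\{N_{12},N_{13}\}=\{1\pm2i\}$.
This determines $N$ up to exchanging the indices 2 and 3.

\emph{The pair $\cG_{60}$.}
Here $p=(1,1,\frac53)$, $\check p=(1,\frac43,\frac43)$, and $x_{32}=x_{33}=\frac13$.
The left edges at depth 6 are determined by Lemma \ref{lem:types}(2).
We have $|u_{32}|=|u_{33}|=\frac12$, and the other entries of $u$ are phases.
We eliminate the first two rows, in the spirit of Haagerup's treatment of Hadamard matrices \cite{Haa97}.

By \eqref{eq:sums}, the vectors $z_0=(-\frac14,1,1,1)$ and $z_i=(1,u_{i1},u_{i2},u_{i3})$ form an orthogonal basis of $\mathbb C^4$ for the inner product with weights $(\frac43,1,\frac43,\frac43)$.
Multiply and divide vectors coordinatewise.
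The antiunitary $Jz=z_1z_2\bar z$ exchanges $z_1$ and $z_2$, so $Jz_0=\alpha z_0+\gamma z_3$ for some $\alpha,\gamma$.
Put
\[
(y_0,y_1,y_2,y_3)=z_3/z_0=(-4,u_{31},u_{32},u_{33}).
\]
Then $|\alpha+\gamma y_j|=1$ for all $j$, and \eqref{eq:sums} gives
\begin{equation}\label{eq:y}
\tfrac1{12}y_0+y_1+\tfrac43(y_2+y_3)=0.
\end{equation}

Suppose that $y_2\ne y_3$.
If $\gamma=0$, then $Jz_3$ is a multiple of $z_3$.
So $\bar y_j/y_j$ is independent of $j$, and all the $y_j$ are real.
Then $y_2=-y_3$, and \eqref{eq:y} gives $y_1=\frac13$, which is false.
So $\gamma\neq0$ and the $y_j$ lie on a circle.
Multiply them all by a phase so that $y_3=\bar y_2$.
The centre of the circle is then real, and it is nonzero because the $|y_j|$ are not all equal.
Hence $\Re y_j$ is an affine function of $|y_j|^2$, and
\[
\Re(y_0-y_1)=20\Re(y_1-y_2).
\]
By \eqref{eq:y}, $|\Im y_1|\le\frac13$, so $|\Re y_1|>0.9$.
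The right side therefore exceeds 8 in modulus, while the left side is at most 5.

So $u_{32}=u_{33}$, and $u_{31}+\frac83u_{32}=\frac13$ forces $u_{31}=-1$ and $u_{32}=\frac12$.
The remaining row and column sums give $u_{11}=u_{21}=1$ and $u_{12}=u_{23}=\overline{u_{13}}=\overline{u_{22}}=(-1\pm i\sqrt{15})/4$.
Exchanging $P_1$ and $P_2$ changes the sign.

\emph{The pair $\cG_{120}$.}
The dimensions determine duality, and hence the left edges.
Here $p=(\frac53,2)$ and $\check p=(1,\frac83)$.
Since $\check P_1$ is a leaf, $u_{11}$ and $u_{21}$ are phases.
So $\frac53u_{11}+2u_{21}=\frac13$ forces $u_{11}=-1$ and $u_{21}=1$, and the row sums determine the other two entries.
\end{proof}

\begin{prop}\label{prop:unique}
Each of the five graph pairs is realised by at most one standard invariant.
\end{prop}
\begin{proof}
For $\cG_5$, the normaliser of $A$ generates $B$, which is the crossed product of $A$ by a group of order 5 \cite{PP}.

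For the other pairs, let $w$ and $w'$ be the connections of two realisations.
By Proposition \ref{prop:u}, we may assume they have the same four-partite graph and agree on squares up to depth $n$.
Suppose they agree on squares up to depth $m\ge n$.
By (C2), it suffices to make them agree up to depth $m+1$ by gauging the edges between depths $m$ and $m+1$.
Each square reaching depth $m+1$ and no further lies in exactly one block $[a,d]$ with $a,d$ at depth $m$.
Call a row or column of this block \emph{old} or \emph{new} according as its index has depth $m-1$ or $m+1$.

\emph{Step 1: the blocks of $w$ and $w'$ differ by phases on the new rows and columns.}
Suppose there is at most one new row and at most one new column.
Orthonormality of the old rows determines their entries in the new column up to a common phase.
Orthogonality then determines the new row up to a phase.

Two new rows or columns can occur only if one of $a,d$ has two children and the other has two left children.
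This happens just once, in $\cG_{120}$.
There, let $R_1,R_2\in\Gamma_+$ be the vertices at depth 5 with labels $2,3$, and let $R_1',R_2'$ be their duals.
The block in question is $[R_2,R_2']$.
Its rows have labels $6,5^\dagger,4$ and its columns have labels $8,3,4$, where the 8 is $\check P_2$.

Since $[R_1,R_2']$ is $1\times1$, its square has $|w|^2=30$.
So the $2\times2$ block $[\check P_2,5^\dagger]$ has $|w|^2=30$ on one diagonal and $|w|^2=10$ on the other.
The block joining $\check P_2$ to the row vertex 4 is $1\times1$, as are the blocks through the leaf 3.
Each column of $[R_2,R_2']$ has $\sum|w|^2=45$, so the values of $|w|^2$ in columns 8 and 3 are
\[
(3,10,32)\qquad\text{and}\qquad(18,15,12).
\]
The three terms in the inner product of these columns have moduli $3\sqrt6$, $5\sqrt6$ and $8\sqrt6$.
As $3+5=8$, orthogonality fixes their relative phases.
Hence the block is unique up to phases on rows and columns.
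Its one old entry is nonzero and is the same for $w$ and $w'$, so the phases on the old row and column can be taken to be 1.

\emph{Step 2: these phases come from a gauge transformation.}
Step 1 gives a phase $\lambda_v(a,d)$ for each vertex $v$ at depth $m+1$, parent $a$ and left parent $d$ of $v$.
The connection $w'$ is obtained from $w$ by multiplying by $\lambda_v(a,d)$ on the squares with the corner $a,v,d$.
We must factor $\lambda_v(a,d)$ as a phase on the edge $av$ times a phase on the edge $vd$.
This is trivial if $v$ has only one parent.

The other vertices are those marked $\dagger$, which have two parents and two left parents.
All four of their corners occur in one $2\times2$ block $[Q,v]$ with $Q$ at depth $m-1$, and this block has no zero entry.
For $\cG_{120}$ we saw this in Step 1.
For $\cG_{10}$ it holds because the $2\times2$ blocks $[P_i,\check P_j]$ have $|u_{ij}|=|1\pm\sqrt5|/4<1$.
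The block $[Q,v]$ is unitary for both $w$ and $w'$, so the $2\times2$ matrix $\lambda_v$ has rank one, as required.
\end{proof}

\section{Enumerating graph pairs}\label{sec:enum}

\subsection{Notation and first restrictions}

\begin{lem}\label{lem:simple}
The graphs $\Gamma_\pm$ are simply laced.
\end{lem}
\begin{proof}
Suppose $v$ and $v'$ are joined by $m\ge2$ edges.
As $\delta$ is not an integer, one of them, say $v$, has another neighbour $v''$.
Then $5\dim v\ge m\delta\dim v'+\delta\dim v''\ge(m^2+1)\dim v$.
So equality holds and the graph has only these three vertices, with $v''=1$ and $\dim v'=2$.
But then $v'\otimes\bar v'$, of dimension 4, is the sum of $1$ and copies of $v'$, which is impossible.
\end{proof}

The \emph{ratio} from $v$ to a neighbour $v'$ is $\rho(v,v')=\delta\dim v'/\dim v$.
It equals $\mu(v')/\mu(v)$ if $v$ is minor, and $5\mu(v')/\mu(v)$ if $v$ is major.
An \emph{arm} of length $l$ at $v$ is a path of $l$ edges from $v$ to a leaf, with bivalent interior vertices.
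Its leaf has dimension $\dim v/[l+1]$, and its first ratio is $r_l=\delta[l]/[l+1]$.
The sequence
\[
r_1,r_2,r_3,r_4,r_5,\ldots=1,\ \tfrac54,\ \tfrac43,\ \tfrac{15}{11},\ \tfrac{11}8,\ \ldots
\]
increases to $\beta=(5-\sqrt5)/2=1.3819\ldots$.

\begin{lem}\label{lem:gap}
Every ratio is at least 1.
If $v'$ has $m$ neighbours besides $v$, then $\rho(v,v')\ge5/(5-m)$.
If $\rho(v,v')\le\beta$, then the edge $vv'$ begins an arm of some length $l$, and $\rho(v,v')=r_l$.
In particular, no ratio lies strictly between $1$ and $\frac54$.
\end{lem}
\begin{proof}
The ratios from a vertex sum to 5, and $\rho(v,v')\rho(v',v)=5$.
This gives the first two claims.
If $\rho=\rho(v,v')\le\beta<\frac53$, then $v'$ has at most one further neighbour, and the ratio to it is $5-5/\rho\le\rho$.
Repeating, we follow a path on which the dimensions decay geometrically.
Dimensions are at least 1, so the path ends.
\end{proof}

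The same holds for left edges.
From now on we use \eqref{eq:weights} and Lemma \ref{lem:gap} freely.
Recall also that for odd $n$, duality matches the $p_i$ with the $\check p_j$.

\begin{lem}\label{lem:oneparent}
If $n\ge3$, then $k\le3$ and every vertex at depth $n+1$ has only one parent.
\end{lem}
\begin{proof}
We have $k\le s\le\frac{15}4$.
Suppose $R$ is a child of both $P_1$ and $P_2$.
Then $p_1,p_2\ge1+\mu(R)$ and $5\mu(R)\ge p_1+p_2$.
So $p_1,p_2\ge\frac53$, which forces $k=2$.
Any other children of $P_1,P_2$ have total weight at most $s-2-\frac25s\le\frac14$, but each would have weight at least $\frac13$.
So there are none, and $\mu(R)=\frac s2-1$.
The children of $R$ then have total weight $\frac32s-5$, which is strictly between 0 and $\mu(R)$.
This is impossible.
The same argument applies to $\Gamma_-$.
\end{proof}

Call a nonzero entry of $x$ \emph{isolated} if the other entries in its row and column vanish.
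The first part of the next lemma plays the role of Ocneanu's triple point obstruction \cite{Haa94}.

\begin{lem}\label{lem:x}
Suppose that every vertex at depth $n+1$ has only one parent.
\begin{enumerate}
\item If $x_{ij}$ is isolated, then $p_i=\check p_j\le\beta$.
\item If $k=2$, then $x$ has a zero entry.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The number $p=p_i=\check p_j=1+x_{ij}$ satisfies $p-1\le p^2/5$ by Lemma \ref{lem:types}(1).
Since $p\le s-1\le3$, this means $p\le\beta$.

(2) Otherwise each $P_i$ has at least two children, and by Lemma \ref{lem:types}(2) none of them is a leaf.
So $p_i-1\ge2\cdot p_i/4$, that is, $p_i\ge2$.
Then $n=2$ and equality holds, so $P_i$ carries arms of length 2.
Their leaves have dimension $2/[3]<1$.
\end{proof}

\subsection{The enumeration}

\begin{prop}\label{prop:list}
Up to duality, either $(\Gamma_+,\Gamma_-)$ is one of the five pairs of Theorem \ref{thm:main}, or one of the following holds.
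\begin{itemize}
\item[(E1)] $n=4$, and both branch points carry further arms of lengths $1,3,3$.
\item[(E2)] $n=6$, and both branch points carry further arms of lengths $1,2,5$.
\item[(E3)] $n=6$, and from the branch points, which have label 8, the graphs begin
\[
8\e\br{14\e6\e\cdots\\15\e7\e\br{10\e\cdots\\10\e\cdots}},\qquad\qquad 8\e\br{8\\21\e\br{6\e\cdots\\7\e\cdots}},
\]
where each vertex labelled 10 has only one parent.
\end{itemize}
In (E1) and (E2) we may label so that $x$ is diagonal and $p_i=\check p_i$ increases with $i$.
\end{prop}

The next four lemmas prove this.
The first begins with the ideas of \cite[Theorem 5.1]{MS}.
It uses Jones' theorem \cite{Jon83} that an index below 4 has the form $4\cos^2(\pi/m)$, so that a dimension below 2 has the form $2\cos(\pi/m)$.

\begin{lem}
If $n=2$, the graphs are $\cG_5$ or $\cG_{10}$.
\end{lem}
\begin{proof}
The invertible summands of $X\otimes\bar X$ form a group $G$, and the normaliser of $A$ generates a subfactor of $B$ of index $5/|G|$ \cite{PP}.
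None of $\frac52,\frac53,\frac54$ is an index, so $|G|$ is 1 or 5.
The same holds for the dual, and $|G|=5$ gives $\cG_5$.
Otherwise all vertices at depth 2 have dimension at least $\sqrt2$.
Then $k=2$, and neither $P_i$ is a leaf.

Suppose $d=\dim P_1<2$.
As $P_1\otimes X$ is reducible, Frobenius reciprocity shows that $\bar P_1\otimes P_1$ contains $1\oplus P_1$ or $1\oplus P_2$.
The complement has dimension $d^2-1-d$ or $d^2-1-(4-d)$.
This is less than 1, so it vanishes.
In the first case $d=(1+\sqrt5)/2$, and the complement of $X$ in $P_1\otimes X$ has dimension $(d-1)\sqrt5\in(1,\sqrt2)$.
In the second, $d=(\sqrt{21}-1)/2$ lies strictly between $2\cos(\pi/6)$ and $2\cos(\pi/7)$.
Both are impossible, so all $p_i$, and likewise all $\check p_j$, equal 2.

Now \eqref{eq:two} gives $|u_{ij}|\le(1+\sqrt5)/4<1$.
By Lemmas \ref{lem:types}(1) and \ref{lem:x}(2), some vertex $R$ at depth 3 has two parents.
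So does $\bar R$, which has the same multiplicity in the product of length 3.
Thus $\mu(R)\ge\frac45$.
The children of each parent have total weight 1, and each has weight at least $\frac25$, so $R$ is the only child and $\mu(R)=1$.
The children of $R$ have total weight 1, so there is just one, and it is a leaf.
The same holds for $\bar R$, giving $\cG_{10}$.
\end{proof}

\begin{lem}
If $n\ge3$ and $k=3$, then up to duality we have $\cG_{20}$, $\cG_{60}$, (E1) or (E2).
\end{lem}
\begin{proof}
If one graph has no leaf at depth $n$, then $s\ge3\cdot\frac54$.
So $n=3$ and all $p_i,\check p_j$ are $\frac54$, giving $\cG_{20}$.
We may therefore assume that $P_1$ and $\check P_1$ are leaves.

Suppose one graph has a second leaf at depth $n$, say $P_2$.
Then $p_3=s-2>\beta$, so $x_{32}$ and $x_{33}$ are both nonzero by Lemma \ref{lem:x}(1).
Thus $\Gamma_-$ has only one leaf at depth $n$, so $n$ is even.
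Since $P_3$ has at least two children, $p_3\ge\frac53$.
Hence $n=4$, and $P_3$ has exactly two children, both leaves of weight $\frac13$.
Then $\check p_2=\check p_3=\frac43=r_3$, giving $\cG_{60}$.

Otherwise $p_2,p_3,\check p_2,\check p_3$ lie between $\frac54$ and $s-\frac94<\frac53$, so each of these vertices has exactly one child.
After relabelling, $x_{22}$ and $x_{33}$ are isolated.
So $p_2=\check p_2=r_l$ and $p_3=\check p_3=r_{l'}$, with $l,l'\ge2$.
Summing the ratios from the branch point gives
\[
r_{n-1}+r_l+r_{l'}=4.
\]
Either all three terms are $\frac43$, which is (E1), or one is $\frac54$ and the other two sum to $\frac{11}4$.
In that case both are $\frac{11}8$, because $\frac{11}4-\frac{15}{11}>\beta$.
If $n=3$, an arm of length 5 ends in a leaf of dimension $[3]/[6]<1$.
So $n=6$, which is (E2).
\end{proof}

\begin{lem}
If $n\ge3$ and $k=2$, then one of the graphs has a leaf at depth $n$.
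\end{lem}
\begin{proof}
Suppose not, so that $x$ has no zero row or column.
By Lemma \ref{lem:x} it has exactly one zero, since two would give $s\le2\beta$.
Relabel so that
\[
x=\begin{pmatrix}a&b\\c&0\end{pmatrix},\qquad a+b+c=s-2,\qquad p=(1+a+b,\,1+c),\qquad\check p=(1+a+c,\,1+b).
\]
A child of $P_1$ has weight at least $p_1/5$, so $4b\ge1+a$.
Likewise $4c\ge1+a$.

Since $|u_{22}|=1$, equation \eqref{eq:two} gives $5p_1\check p_1\ge(s-\eta)^2p_2\check p_2$.
Substituting $p_1\check p_1=p_2\check p_2+as$ and $(s-\eta)^2-5=s(2s-5-2\eta)$, we get
\begin{equation}\label{eq:kappa}
5a\ge\kappa(1+b)(1+c),\qquad \kappa=2s-5-2\eta=\sqrt{5+4\eta^2}-2\eta.
\end{equation}
Here $\kappa=\beta>\frac{11}8$ for $n=3$, and $\kappa\ge\frac53$ for $n\ge4$.

We claim that $3b<1+a$.
Suppose instead that $3b\ge1+a$.
If $n\ge4$, then $\frac53\ge a+b+c\ge a+\frac7{12}(1+a)$, so $a\le\frac{13}{19}$.
But \eqref{eq:kappa} gives $36a\ge(4+a)(5+a)>20+9a$, so $a>\frac{20}{27}>\frac{13}{19}$.
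If $n=3$, then duality and $p_1>\check p_2$ give $b=c$.
So $a=\frac74-2b$, whence $b\ge\frac{11}{20}$ and $a\le\frac{13}{20}$.
This contradicts \eqref{eq:kappa}, since $\frac{11}8(\frac{31}{20})^2>\frac{13}4$.

The claim says that $5b/p_1<\frac54$.
This number is the sum of the ratios from $P_1$ to its children of type $(1,2)$, so it equals 1.
By symmetry $5c/\check p_1=1$ too.
Therefore
\[
b=c=\frac{1+a}4,\qquad p_1=\check p_1=5b,\qquad a=\frac{2s-5}3\in\Big(\frac{\sqrt5}3,\ \frac56\Big].
\]
Every vertex at depth $n+1$ is a child or left child of $P_1$ or $\check P_1$, so it has weight at least $b>a/2$.
Hence each graph has exactly one vertex of each of the three types.

Let $R\in\Gamma_+$ have type $(2,1)$ and $R'\in\Gamma_-$ have type $(1,1)$.
The children of $R$ have total weight $5c-p_2=a<2c$, so there is only one.
By Lemma \ref{lem:types}(2) it is a left child of $R'$.
The ratios from $R'$ to its other left children therefore sum to
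\[
\frac{5a-p_1-a}{a}=\frac{11a-5}{4a}\in\Big(1,\ \frac54\Big].
\]
So the sum is $\frac54$, whence $a=\frac56$ and $n=3$, and $R'$ carries a left arm of length 2.
The leaf of this arm has dimension $\dim R'/[3]=\frac56<1$, a contradiction.
\end{proof}

\begin{lem}
If $n\ge3$, $k=2$ and $\check P_1$ is a leaf, then we have $\cG_{120}$ or (E3).
\end{lem}
\begin{proof}
Put $y=\check p_2=s-1$ and $x_i=x_{i2}=p_i-1$, labelled so that $x_1\le x_2$.
Then $x_1+x_2=y-1$.
By Lemma \ref{lem:x}(1), neither $P_i$ is a leaf.
So $n$ is even, and $2.618<y\le\frac83$.
Both $u_{i1}$ are phases, so $p_1u_{11}+p_2u_{21}=\eta$ gives
\[
x_2-x_1\le\eta.
\]
(This is the triple-single inequality of \cite{MPPS}.)
Hence $x_2\le1$, while $x_1\ge\frac23$ for $n=4$ and $x_1\ge\frac34$ for $n\ge6$.
Every vertex at depth $n+1$ has weight at least $y/5>\frac12$.
So there is exactly one vertex $R_i\in\Gamma_+$ and one vertex $R_i'\in\Gamma_-$ of type $(i,2)$, each of weight $x_i$.
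The children of $R_i$ have total weight $4x_i-1$, and those of $R_i'$ have total weight $5x_i-y$.

\emph{Case 1: $R_1$ and $R_2$ have no common child.}
By Lemma \ref{lem:types}(2), the children of $R_i$ with left parent $R'_{3-i}$ have total weight $5x_1x_2/y$.
The ratios from $R_i$ to its other children therefore sum to $g(x_i)$, where
\[
g(t)=\frac{5(1+t)}y-1-\frac1t.
\]
This function is increasing, so
\[
0<g(\tfrac23)\le g(x_1)\le g\Big(\frac{y-1}2\Big)=\frac32+\frac5{2y}-\frac2{y-1}<\frac54,
\]
the last inequality being equivalent to $y^2+y<10$.
Hence $g(x_1)=1$.

If $n=4$, the $\check P_j$ have different dimensions and so are self-dual.
Thus $\sigma^4=1$ in \eqref{eq:two}.
If $\sigma$ is real, then $u_{11},u_{21}\in\{\pm1\}$, so $x_2-x_1=\eta$ and $x_1=\frac23$.
If $\sigma$ is imaginary, then $|u_{11}|=|u_{21}|$ forces $p_1=p_2$, so $x_1=\frac56$.
But $g(\frac23)=\frac58$ and $g(\frac56)=\frac{99}{80}$, and neither is 1.

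If $n\ge6$, then $y\le\frac{21}8$, so $g(x_1)\ge g(\frac34)=\frac{35}{4y}-\frac73\ge1$.
Equality forces $n=6$, $x_1=\frac34$ and $x_2=\frac78$.
The children of $R_2$ then fall into two groups according to their left parent, each of total weight $\frac54<2x_2$.
So each group is a single vertex.
Multiplying weights by 8 to obtain labels, we have (E3).

\emph{Case 2: $R_1$ and $R_2$ have a common child $v$.}
Since $\mu(v)\ge x_1+x_2$, the other children of $R_1$ have total weight at most $2x_1-1<x_1$.
So there are none, and $\mu(v)=4x_1-1$.
The children of $v$ have total weight $t=3x_1-1-x_2$, and the other children of $R_2$ have total weight $4(x_2-x_1)$.

Suppose $x_1=x_2=\xi$, so that $\frac45<\xi\le\frac56$.
Then $0<t=2\xi-1<\frac25\mu(v)$, so $\Gamma_+$ has exactly one vertex $T$ at depth $n+3$.
Thus $\bar T$ is the only vertex of $\Gamma_-$ at that depth.
The children of $R_i'$ have total weight $3\xi-1$, which is strictly between $\xi$ and $2\xi$.
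So each $R_i'$ has one child, which is neither a leaf nor shared with $R'_{3-i}$.
Both of these children are adjacent to $\bar T$.
The children of $\bar T$ then have total weight $5(2\xi-1)-2(3\xi-1)=4\xi-3$.
This is strictly between 0 and $\mu(\bar T)$, which is impossible.

So $x_1<x_2$, and therefore $4(x_2-x_1)\ge x_2>\frac45$.
Then $\eta>\frac15$, so $n=4$, $x_2=\frac53-x_1$ and $x_1\le\frac57$.
Now $t=4x_1-\frac83\le\frac4{21}<\frac15\mu(v)$, so $t=0$, $x_1=\frac23$ and $x_2=1$.
The remaining ratios from $R_2$ sum to $\frac43$, giving one arm of length 3.
This determines $\Gamma_+$.

In $\Gamma_-$, the children of $R_1'$ have total weight $\frac23$, so they consist of one leaf.
Those of $R_2'$ have total weight $\frac73$.
If there were only one, its own children would have total weight $\frac43$, whereas the total weight at depth 7 is $\frac13$, as in $\Gamma_+$.
So there are two, with ratios $1$ and $\frac43$.
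This is $\cG_{120}$.
\end{proof}

\subsection{Eliminating non-principal graphs}

The first lemma combines an observation on invertible objects from \cite{IMPPS} with the rotation by $\pi$, as used in \cite[\S2]{IJMS}.

\begin{lem}\label{lem:E1}
Case (E1) does not occur.
\end{lem}
\begin{proof}
Here $p=\check p=(1,\frac43,\frac43)$.
Let $g_2,g_3$ be the leaves of the arms through $P_2,P_3$.
Together with $1$ they are all the invertible $A$--$A$ vertices.
These form a group of order 3, so $\bar g_2=g_3$.

The parent of $g_2$ has left parent $\check P_2$.
By (C1) for $[g_2,\check P_2]$, the left parent of $g_2$ is the child of $\check P_2$, whose own left parent is $P_2$.
Taking duals shows that $g_3$ lies on the arm through $\bar P_2$, so $\bar P_2=P_3$.
As $\check P_1$ is self-dual, Lemma \ref{lem:branch}(2) gives $u_{21}=u_{31}$.
Then \eqref{eq:sums} reads $u_{11}+\frac83u_{21}=\frac13$, which is impossible for phases.
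\end{proof}

\begin{lem}\label{lem:E2}
Case (E2) does not occur.
\end{lem}
\begin{proof}
Here $p=\check p=(1,\frac54,\frac{11}8)$.
By Lemma \ref{lem:types}(1), $|u_{33}|=\frac1{11}$, while $u_{11}$ and the off-diagonal entries are phases.
The third row sum is
\[
u_{31}+\tfrac54u_{32}=\tfrac18-\tfrac{11}8u_{33}.
\]
The left side has modulus at least $\frac14$ and the right side at most $\frac14$.
So $u_{33}=-\frac1{11}$, $u_{32}=1$ and $u_{31}=-1$.
In the same way, the third column sum gives $u_{13}=-1$.
The first row sum now gives $u_{11}+\frac54u_{12}=\frac32$.
The second equation of \eqref{eq:sums}, for rows 1 and 3, gives $u_{11}-\frac54u_{12}=\frac32$.
So $u_{11}=\frac32$, which is not a phase.
\end{proof}

\begin{lem}\label{lem:E3}
Case (E3) does not occur.
\end{lem}
\begin{proof}
We work with labels.
The children of each 10 total 3, and each is at least 2.
So each 10 has one child, labelled 3, and these two children are distinct because $5\cdot3<10+10$.
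By duality, $\Gamma_-$ has two vertices labelled 3 at depth 9.

In $\Gamma_-$, the children of the 6 total 9, so there is one, and its own children total 3.
The children of the 7 total 14, so they are two leaves or a single 14.
A 14 cannot be adjacent to a 3, since the ratio would be $\frac{15}{14}$.
So there is room for only one 3 at depth 9, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $A\subset B$ is reducible.
Write $1$ as a sum of minimal projections in $A'\cap B$, with traces $t_i$ and local indices $I_i$.
Jones' formula \cite{Jon83} and the Cauchy-Schwarz inequality give $5=\sum I_i/t_i\ge(\sum\sqrt{I_i})^2$.
Each $I_i$ is 1 or at least 2, and $1+\sqrt2>\sqrt5$.
So $X=X_1\oplus X_2$ with both summands invertible, and $t_1t_2=\frac15$.
The invertible bimodule $X_1\otimes\bar X_2$ has left dimension $t_2/t_1\ne1$, so it generates a copy of $\Z$.
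Since $H^3(\Z,\mathbb T)=0$, the standard invariant is determined by $\{t_1,t_2\}$.
It is the non-extremal perturbation of $A_\infty^{(1)}$.

Now suppose that $A\subset B$ is irreducible and not Temperley-Lieb.
By Proposition \ref{prop:list} and Lemmas \ref{lem:E1}--\ref{lem:E3}, its graphs are one of the five pairs, up to duality.
By Proposition \ref{prop:unique}, this leaves at most seven standard invariants.

Each of the five inclusions $H\subset G$ in the theorem gives an irreducible finite depth subfactor of index 5.
Since $G$ acts faithfully on $G/H$, one of its even parts is $\operatorname{Rep}(G)$ \cite{KY}, whose squared dimensions sum to $|G|$.
For either graph of $\cG_m$, the squared dimensions of the even vertices sum to $m$.
So $H\subset G$ realises $\cG_{|G|}$.
The two graphs differ in $\cG_{60}$ and in $\cG_{120}$, so the duals of these two subfactors supply the last two invariants.
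\end{proof}

{\footnotesize
\begin{thebibliography}{IMPPS15}

\bibitem[AMP23]{AMP} N. Afzaly, S. Morrison and D. Penneys, \emph{The classification of subfactors with index at most $5\frac14$}, Mem. Amer. Math. Soc. \textbf{284} (2023), no. 1405. arXiv:1509.00038.

\bibitem[EK98]{EK} D. E. Evans and Y. Kawahigashi, \emph{Quantum symmetries on operator algebras}, Oxford University Press, 1998.

\bibitem[Haa94]{Haa94} U. Haagerup, \emph{Principal graphs of subfactors in the index range $4<[M:N]<3+\sqrt2$}, in Subfactors (Kyuzeso, 1993), World Scientific, 1994, 1--38.

\bibitem[Haa97]{Haa97} U. Haagerup, \emph{Orthogonal maximal abelian $*$-subalgebras of the $n\times n$ matrices and cyclic $n$-roots}, in Operator algebras and quantum field theory (Rome, 1996), International Press, 1997, 296--322.

\bibitem[IJMS12]{IJMS} M. Izumi, V. F. R. Jones, S. Morrison and N. Snyder, \emph{Subfactors of index less than 5, part 3: quadruple points}, Comm. Math. Phys. \textbf{316} (2012). arXiv:1109.3190.

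\bibitem[IMPPS15]{IMPPS} M. Izumi, S. Morrison, D. Penneys, E. Peters and N. Snyder, \emph{Subfactors of index exactly 5}, Bull. Lond. Math. Soc. \textbf{47} (2015). arXiv:1406.2389.

\bibitem[Izu23]{Izu} M. Izumi, \emph{Group-subgroup subfactors revisited}. arXiv:2304.07565.

\bibitem[Jon83]{Jon83} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem[Jon99]{Jon99} V. F. R. Jones, \emph{Planar algebras, I}. arXiv:math/9909027.

\bibitem[Jon12]{Jon12} V. F. R. Jones, \emph{Quadratic tangles in planar algebras}, Duke Math. J. \textbf{161} (2012). arXiv:1007.1158.

\bibitem[KY92]{KY} H. Kosaki and S. Yamagami, \emph{Irreducible bimodules associated with crossed product algebras}, Internat. J. Math. \textbf{3} (1992), 661--676.

\bibitem[MP14]{MP} S. Morrison and E. Peters, \emph{The little desert? Some subfactors with index in the interval $(5,3+\sqrt5)$}, Internat. J. Math. \textbf{25} (2014). arXiv:1205.2742.

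\bibitem[MPPS12]{MPPS} S. Morrison, D. Penneys, E. Peters and N. Snyder, \emph{Subfactors of index less than 5, part 2: triple points}, Internat. J. Math. \textbf{23} (2012). arXiv:1007.2240.

\bibitem[MS12]{MS} S. Morrison and N. Snyder, \emph{Subfactors of index less than 5, part 1: the principal graph odometer}, Comm. Math. Phys. \textbf{312} (2012). arXiv:1007.1730.

\bibitem[Ocn88]{Ocn} A. Ocneanu, \emph{Quantized groups, string algebras and Galois theory for algebras}, in Operator algebras and applications, Vol. 2, London Math. Soc. Lecture Note Ser. 136, 1988, 119--172.

\bibitem[Pen15]{Pen} D. Penneys, \emph{Chirality and principal graph obstructions}, Adv. Math. \textbf{273} (2015). arXiv:1307.5890.

\bibitem[PP86]{PP} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 57--106.

\bibitem[PT12]{PT} D. Penneys and J. Tener, \emph{Subfactors of index less than 5, part 4: vines}, Internat. J. Math. \textbf{23} (2012). arXiv:1010.3797.

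\bibitem[Sch90]{Sch} J. Schou, \emph{Commuting squares and index for subfactors}, Ph.D. thesis, 1990. arXiv:1304.5907.

\bibitem[Sny13]{Sny} N. Snyder, \emph{A rotational approach to triple point obstructions}, Anal. PDE \textbf{6} (2013). arXiv:1207.5090.

\end{thebibliography}
}

\end{document}
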